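\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\carac}{char}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sw}{sw}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Fl}{\mathbb{F}_l}
\newcommand{\Ql}{\mathbb{Q}_l}
\newcommand{\kb}{\overline{k}}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{abstract}
We give a short proof of Haution's theorem on zero-cycles in the fixed locus of a finite group acting on the affine space. The proof avoids resolution of singularities, and produces a zero-cycle of degree one in every dimension, over every perfect field. We also shorten the proof of his theorem on actions of $l$-groups on $\Aa^3$.
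\end{abstract}
\title[Zero-cycles on fixed loci in the affine space]{On zero-cycles on the fixed loci of finite groups acting on the affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In \cite{Serre-finite}, Serre raises the following problem.\\

\emph{A finite $l$-group acts on $\Aa^n$ over a field $k$ in which the prime $l$ is invertible. Must some fixed point be rational over $k$?}\\

The answer is known to be positive in several situations, among which:
\begin{itemize}
\item $k$ is finite or algebraically closed (Serre \cite{Serre-finite});
\item $n\leq 2$, or $k$ is a suitable henselian field (Esnault--Nicaise \cite{EN});
\item $k$ is $q$-special with $q\neq\carac k$, or $n=3$ and $k$ is perfect and fertile (Haution \cite{Haution}).
\end{itemize}
Haution obtains the case of $q$-special fields from a theorem on zero-cycles. Our purpose is to give a simpler proof of that theorem, in the following stronger form.

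\begin{theorem}
\label{th:1}
Let $G$ be a finite group acting on $\Aa^n$ over a field $k$ of characteristic exponent $p$. Suppose that $G$ is
\begin{enumerate}[(i)]
\item a cyclic group of order prime to $p$, or
\item an $l$-group for some prime $l\neq p$.
\end{enumerate}
Then some power of $p$ is the degree of a zero-cycle on $(\Aa^n)^G$. When $k$ is perfect, there is a zero-cycle of degree one on $(\Aa^n)^G$.
\end{theorem}

In positive characteristic, the last assertion is proved in \cite[Theorem~1.1]{Haution} only for $n\leq 4$.

We keep the strategy of \cite{Haution}: the fixed locus has Euler characteristic one, and the task is to show that the Euler characteristic of a variety is the degree of a zero-cycle. In \cite{Haution} this is done with the resolution theorems of Hironaka and Cossart--Piltant where they apply, and otherwise one prime at a time, with Gabber's prime-to-$q$ alterations and the higher-dimensional ramification theory of Kato--Saito. We use none of these four results.

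Instead we map the variety to $\Pp^1$ and use induction on the dimension. In characteristic zero, the formula for the Euler characteristic of a local system on a curve then finishes the proof. In positive characteristic this formula involves Swan conductors. When the variety is complete, these are themselves Euler characteristics of sheaves on the fibres, so the same induction applies. To reduce to complete varieties we use de Jong's Galois alterations, whose degree we need not control, and the existence of rational points on homogeneous spaces under triangular matrices.

Computing Euler characteristics through a pencil and its vanishing cycles is a method of Deligne and Laumon \cite{Laumon}. It also underlies Saito's characteristic cycle \cite{Saito}, which for projective varieties gives much finer information than our Proposition~\ref{prop:pencil}. Our Lemma~\ref{lemm:model} was suggested by Kuhlmann's theorem that a perfect fertile field is existentially closed in any extension with a rational place \cite{Kuhlmann}. The results of these three papers are not used.\\

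We also reprove the second theorem of \cite{Haution}, from which the case of fertile fields is deduced there.

\begin{theorem}
\label{th:2}
If $k$ is a perfect field and $l\neq \carac k$ is a prime, then every action of a finite $l$-group on $\Aa^3$ over $k$ has a fixed point in $\Aa^3\big(k(\!(t)\!)\big)$.
\end{theorem}

Here too the outline is that of \cite{Haution} (where suggestions of Nicaise are acknowledged): the boundary of a fixed surface is a tree of rational curves carrying a zero-cycle of odd degree. We get the zero-cycle from Noether's formula rather than from $K$-theory, and we replace an induction on the components by a retraction onto the centre of the tree.

Standard facts are collected in \S\ref{sect:notation}. The proofs of Theorems~\ref{th:1} and~\ref{th:2} occupy \S\ref{sect:zero-cycles} and \S\ref{sect:A3} respectively.

\section{Notation}
\label{sect:notation}
\emph{Unless otherwise stated, the field $k$ is perfect. We fix a prime $l\neq\carac k$ and an algebraic closure $\kb$, and set $\Gamma=\Gal(\kb/k)$.}

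\subsection{Varieties}
Varieties are reduced, separated and of finite type over $k$. Subvarieties, fibres and fixed loci carry the reduced structure, and groups act by $k$-automorphisms. We write $\ov X=X\otimes_k\kb$.

The degrees of the zero-cycles on $X$ form a subgroup $n_X\mathbb{Z}$ of $\mathbb{Z}$, and the integer $n_X\geq0$ is the \emph{index} of $X$. It is the g.c.d.\ of the cardinalities of the $\Gamma$-orbits in $X(\kb)$. If there is a morphism $X'\to X$, then $n_X\mid n_{X'}$. The usual moving lemma \cite[Proposition~6.8]{GLL} gives
\begin{equation}
\label{eq:moving}
n_U=n_X\quad\text{if $U$ is open and dense in a smooth variety $X$.}
\end{equation}

\subsection{Cohomology groups}
A \emph{sheaf} is a constructible \'etale sheaf of $\Fl$-vector spaces. For a sheaf $F$ on $\ov X$ we set
\[
\chi(X,F)=\sum_i(-1)^i\dim H^i_c(\ov X,F),
\]
and we keep the letter $F$ for its inverse images. If $U\subset X$ is open, then $\chi(X,F)=\chi(U,F)+\chi(X-U,F)$. The integer $\chi(X)=\chi(X,\Fl)$ may equally be computed with $\Ql$-coefficients, and is invariant under finite universal homeomorphisms. For a morphism of varieties $f$, the functors $R^if_!$ preserve constructibility and commute with base change \cite[VI, \S3]{Milne}.

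\subsection{Swan conductors}
For $t\in\Pp^1(\kb)$, let $K_t$ be the fraction field of the henselian local ring of $\Pp^1_{\kb}$ at $t$, and $I_t$ its absolute Galois group. A continuous finite-dimensional $\Fl$-representation $M$ of $I_t$ has a Swan conductor $\sw(M)$, which is additive in exact sequences and vanishes if $\carac k=0$. For each finite quotient $J$ of $I_t$, there is a finitely generated projective $\Fl[J]$-module $P_J$ such that
\begin{equation}
\label{eq:swan}
\sw(M)=\dim\Hom_J(P_J,M)\quad\text{for every finite $\Fl[J]$-module $M$}
\end{equation}
(see \cite[\S\S19.2--19.3]{Serre-rep}). Taking for $M$ the simple modules, one sees that \eqref{eq:swan} determines $P_J$ up to isomorphism.

Let $T\subset\Pp^1$ be a finite closed subset, $V=\Pp^1-T$, and $L$ a locally constant sheaf on $\ov V$. Write $\sw_t(L)$ for the Swan conductor of its generic stalk, viewed as a representation of $I_t$. The Grothendieck--Ogg--Shafarevich formula \cite[V, Theorem~2.12]{Milne} reads
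\begin{equation}
\label{eq:GOS}
\chi(V,L)=\chi(V)\cdot\rank L-\sum_{t\in T(\kb)}\sw_t(L).
\end{equation}

\section{Zero-cycles on the fixed locus}
\label{sect:zero-cycles}

\subsection{Fibring over the line}
\begin{definition}
A sheaf $F$ on $\ov X$ is \emph{invariant} if $\sigma^*F\simeq F$ for each $\sigma\in\Gamma$. No compatibility between these isomorphisms is required.
\end{definition}

Constant sheaves are invariant, and so are inverse images of invariant sheaves under morphisms of $k$-varieties.

\begin{proposition}
\label{prop:pencil}
Let $X$ be a variety and $F$ an invariant sheaf on $\ov X$. If $\carac k=0$, or if $X$ is complete, then $n_X\mid\chi(X,F)$.
\end{proposition}
\begin{proof}
We use induction on $\dim X$. If $X$ is finite, it suffices to note that the dimension of the stalks of $F$ is constant on each $\Gamma$-orbit. Assume that $\dim X>0$.

Suppose that a proper morphism $X'\to X$ restricts to an isomorphism between dense open subvarieties. The induction hypothesis for their complements gives $\chi(X',F)\equiv\chi(X,F)\bmod n_X$, so that we may replace $X$ with $X'$. Taking for $X'$ the disjoint union of the irreducible components, we reduce to the case where $X$ is irreducible. Taking next the closure in $X\times\Pp^1$ of the graph of a rational function transcendental over $k$, we may assume given a dominant morphism $f\colon X\to\Pp^1$. For any finite closed subset $T\subset\Pp^1$, the induction hypothesis applies to $X_T=f^{-1}T$. Hence
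\begin{equation}
\label{eq:fibre}
n_X\mid\chi(X_T,E)\quad\text{for every invariant sheaf $E$ on $\ov{X_T}$.}
\end{equation}

Choose $T$ so that the sheaves $L^i=R^if_!F$ are locally constant on $\ov V$, where $V=\Pp^1-T$. Set $r=\sum_i(-1)^i\rank (L^i|_{\ov V})$ and $s_t=\sum_i(-1)^i\sw_t(L^i)$. The Leray spectral sequence and \eqref{eq:GOS} give
\begin{equation}
\label{eq:main}
\chi(X,F)=\chi(X_T,F)+r\cdot\chi(V)-\sum_{t\in T(\kb)}s_t.
\end{equation}
The first term is divisible by $n_X$ by \eqref{eq:fibre}. For each closed point $v\in V$, base change gives $\chi(X_v,F)=r\cdot\deg v$, which is also divisible by $n_X$ by \eqref{eq:fibre}. As $n_V=1$ by \eqref{eq:moving}, it follows that $n_X\mid r$. If $\carac k=0$, then all $s_t$ vanish and the proof is finished.\\

Now let $X$ be complete, so that $f$ is proper. For $t\in T(\kb)$, let $X_t\subset\ov X$ be the fibre over $t$, and $\Psi^b_t=R^b\Psi(F)$ the sheaves of nearby cycles on $X_t$. They are constructible \cite[Th.\ finitude, 3.2]{SGA4.5} and vanish for large $b$. They carry a continuous action of $I_t$, and there is an $I_t$-equivariant spectral sequence
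\[
H^a(X_t,\Psi^b_t)\Longrightarrow (L^{a+b})_{\ov\eta},
\]
where $\ov\eta$ is the spectrum of a separable closure of $K_t$ \cite[XIII, \S2.1]{SGA7}. Let $J$ be the image of $I_t$ in the finite group $\prod_b\Aut(\Psi^b_t)$, and define sheaves on $X_t$ by
\[
E^b_t=\Hom_J(P_J,\Psi^b_t).
\]
Since $P_J$ is a direct summand of a free module of finite rank, the functor $\Hom_J(P_J,-)$ preserves constructibility and commutes with cohomology. The spectral sequence and \eqref{eq:swan} therefore yield
\[
s_t=\sum_{a,b}(-1)^{a+b}\sw H^a(X_t,\Psi^b_t)=\sum_{a,b}(-1)^{a+b}\dim H^a(X_t,E^b_t).
\]
Let $E^b$ be the sheaf on $\ov{X_T}=\coprod_tX_t$ whose restriction to $X_t$ is $E^b_t$. Then
\[
\sum_{t\in T(\kb)}s_t=\sum_b(-1)^b\chi(X_T,E^b).
\]
By \eqref{eq:fibre} and \eqref{eq:main}, it only remains to see that $E^b$ is invariant, which holds by transport of structure. Indeed an element $\sigma\in\Gamma$ acts compatibly on the schemes $\ov X$ and $\Pp^1_{\kb}$, sending $t$ to a point $u\in T(\kb)$. Extend the resulting isomorphism of valued fields $K_u\simeq K_t$ to the separable closures, and choose an isomorphism $\sigma^*F\simeq F$. These choices identify $I_u$ with $I_t$, preserving Swan conductors, and identify $\sigma^*\Psi^b_u$ with $\Psi^b_t$ equivariantly. The uniqueness of $P_J$ then gives $\sigma^*E^b_u\simeq E^b_t$.
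\end{proof}

\subsection{Reduction to complete varieties}
The next lemma is needed only in positive characteristic. Its proof uses two classical results.
\begin{itemize}
\item (de Jong \cite[Theorem~5.13, Corollary~5.15]{dJ}; see also the account in \cite[X, \S2]{ILO}.) For any integral variety $X$, there are an integral smooth projective variety $Y$ and a finite group $H$ acting faithfully on $Y$, such that $k(Y)^H$ is a finite purely inseparable extension of $k(X)$.
\item (Rosenlicht, see \cite[Theorem~15.11]{Borel}.) A non-empty variety on which a split connected solvable group acts, transitively on geometric points, has a rational point.
\end{itemize}

\begin{lemma}
\label{lemm:model}
For any integral variety $X$, there is an integral projective variety $X'$ such that $k(X')$ is a finite purely inseparable extension of $k(X)$, and $n_X\mid n_{X'}$.
\end{lemma}
\begin{proof}
Take $Y$ and $H$ as above. Embed $H$ in some $\GL_N(k)$, and let $B\subset\GL_N$ be the subgroup of upper triangular matrices. Letting $H$ act diagonally on the left, we obtain morphisms of integral varieties
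\[
Z=H\backslash(Y\times\GL_N)\longrightarrow W=H\backslash(Y\times\GL_N/B)\longrightarrow H\backslash Y.
\]
The variety $W$ is projective. The variety $Z$ is smooth, because $H$ acts freely on $\GL_N$. A dense open subvariety of $Z$ maps to $X$, hence $n_X\mid n_Z$ by \eqref{eq:moving}.

The group $B$ acts on $Z$ by right translations, and the fibres of $Z(\kb)\to W(\kb)$ are exactly the $B(\kb)$-orbits. Let $w$ be a closed point of $W$. By Rosenlicht's theorem, applied over the (perfect) residue field of $w$ to the fibre over $w$, there is a point of $Z$ with the same residue field. Hence $n_Z\mid n_W$.

The generic fibre of $Z\to H\backslash Y$ is a $\GL_N$-torsor over $k(Y)^H$, and is trivial by Hilbert's Theorem~90. Thus $W\to H\backslash Y$ has a rational section. Let $X'\subset W$ be the closure of its image. Then $k(X')=k(Y)^H$, and $n_X\mid n_Z\mid n_W\mid n_{X'}$.
\end{proof}

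\begin{theorem}
\label{th:index}
Every variety $X$ over a perfect field satisfies $n_X\mid\chi(X)$.
\end{theorem}
\begin{proof}
In characteristic zero this is contained in Proposition~\ref{prop:pencil}. In general we use induction on $\dim X$. Partitioning $X$ into integral locally closed subvarieties, we may assume that $X$ is integral. Let $X'$ be given by Lemma~\ref{lemm:model}. The extension $k(X')/k(X)$ spreads out to a finite universal homeomorphism $U'\to U$ between dense open subvarieties of $X'$ and $X$. Therefore
\[
\chi(X)=\chi(X')-\chi(X'-U')+\chi(X-U).
\]
Since $n_X\mid n_{X'}$, the first term is divisible by $n_X$ by Proposition~\ref{prop:pencil}, and so are the other two by induction.
\end{proof}

\subsection{Actions on \texorpdfstring{$\Aa^n$}{An}}
The following computation is known (see \cite[\S7]{Serre-finite}, \cite[\S3]{Haution}).

\begin{proposition}
\label{prop:fixed}
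Let $G$ be a finite $l$-group, or a finite cyclic group of order invertible in $k$, acting on $\Aa^n$. Then $S=(\Aa^n)^G$ satisfies $\chi(S)=1$. If $G$ is an $l$-group, then moreover $\ov S$ is smooth and connected, $H^1(\ov S,\Fl)=0$, and $H^i_c(\ov S,\Fl)=0$ for $i\neq2\dim S$.
\end{proposition}
\begin{proof}
Let $G$ be an $l$-group. Its order is invertible in $k$, so $S$ is smooth \cite[Proposition~3.4]{Edixhoven}. By Smith theory \cite[Corollary to Theorem~7.5]{Serre-finite}, the property of having the $\Fl$-cohomology of a point passes from $\Aa^n_{\kb}$ to $\ov S$. All the assertions follow, by Poincar\'e duality.

Let $G$ be generated by an element $g$ of order invertible in $k$. The Lefschetz number of such an automorphism is the Euler characteristic of its fixed locus (\cite[Theorem~3.2]{DL}, see also \cite[\S7.3]{Serre-finite}):
\[
\chi(S)=\sum_i(-1)^i\Tr\big(g^*,H^i_c(\Aa^n_{\kb},\Ql)\big).
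\]
Only $H^{2n}_c$ is non-zero. It has dimension one, and $g$ acts trivially on it since the trace map is invariant under automorphisms. Thus $\chi(S)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Let $S=(\Aa^n)^G$. If $k$ is perfect, then $n_S=1$ by Theorem~\ref{th:index} and Proposition~\ref{prop:fixed}. For an arbitrary field $k$, the fixed locus over the perfect closure of $k$ thus has closed points of degrees $d_1,\dots,d_m$ with g.c.d.\ one. Their images in $S$ have separable degrees $d_i$, hence degrees $p^{e_i}d_i$ for some $e_i\geq0$. The g.c.d.\ of these integers is a power of $p$.
\end{proof}

\subsection{Special fields and forms of \texorpdfstring{$\Aa^n$}{An}}
For a prime $q$, a field is \emph{$q$-special} when all its finite extensions have $q$-power degree. A variety of index prime to $q$ over such a field has a rational point, which gives:

\begin{corollary}
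In the situation of Theorem~\ref{th:1}, let $k$ be $q$-special. If $q\neq p$, or if $k$ is perfect, then $G$ fixes a point of $\Aa^n(k)$.
\end{corollary}

Since $\chi(\Aa^n)=1$, Theorem~\ref{th:index} also removes the condition $n\leq3$ from the corresponding result of \cite{Haution} on forms of the affine space:

\begin{corollary}
Over a perfect field, any variety $X$ such that $\ov X\simeq\Aa^n_{\kb}$ has index one.
\end{corollary}

\section{The case of \texorpdfstring{$\Aa^3$}{A3}}
\label{sect:A3}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $S$ be the fixed locus; we use Proposition~\ref{prop:fixed} throughout. If $\dim S$ is $0$ or $3$, then $S$ is $\Spec k$ or $\Aa^3$, and we are done. Otherwise $S$ is a curve or a surface, and so has a smooth projective compactification $S'$ whose boundary $D=S'-S$ is a strict normal crossing divisor (\cite{Lipman}, \cite[Theorem~9.2.26]{Liu}). It is enough to find a rational point of $D$. Indeed the completed local ring of $S'$ at such a point is $k[\![x]\!]$ or $k[\![x,y]\!]$, with $D$ contained in the zero locus of $x$ or of $xy$ respectively. Sending the variables to $t$ defines a $k(\!(t)\!)$-point of $S$.

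If $S'$ is a curve of genus $g$, then $1=\chi(S)=2-2g-|D(\kb)|$. This forces $|D(\kb)|=1$, so that $D$ is a rational point.

Let $S$ be a surface. It is defined by one equation in $\Aa^3$, so its canonical bundle is trivial by adjunction. Hence $S'$ has a canonical divisor $K$ supported on $D$, and $K^2$ is the degree of a zero-cycle on $D$. The same holds for $\chi(D)$ by Proposition~\ref{prop:pencil}. Noether's formula
\[
12\,\chi(S',\Oc_{S'})=K^2+\chi(S')=K^2+\chi(D)+1,
\]
whose left-hand side involves the coherent Euler characteristic, now shows that $n_D$ is odd.

A connected \'etale cover of $\ov{S'}$ is irreducible, and so remains connected over $\ov S$. Thus $H^1(\ov{S'},\Fl)$ injects into $H^1(\ov S,\Fl)=0$. The exact sequences
\[
H^i(\ov{S'},\Fl)\to H^i(\ov D,\Fl)\to H^{i+1}_c(\ov S,\Fl)=0\qquad(i=0,1)
\]
show that $\ov D$ is connected and that $H^1(\ov D,\Fl)=0$. Lemma~\ref{lemm:tree} below provides the required point.
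\end{proof}

\begin{lemma}
\label{lemm:tree}
Let $D$ be a strict normal crossing divisor on a smooth projective surface. If $\ov D$ is connected, $H^1(\ov D,\Fl)=0$ and $n_D$ is odd, then $D(k)\neq\varnothing$.
\end{lemma}
\begin{proof}
As $k$ is perfect, the irreducible components of $\ov D$ are smooth curves, say of genera $g_i$, and its singularities are nodes. Let $\Delta$ be the graph having the components as vertices and the nodes as edges. Comparing $\ov D$ with its normalisation gives
\[
\dim H^1(\ov D,\Fl)=b_1(\Delta)+2\sum_i g_i.
\]
So $\Delta$ is a tree and all $g_i$ vanish. The centre of a finite tree, which is the common midpoint of its longest paths, is fixed by all automorphisms. Hence $\Gamma$ preserves an edge or a vertex of $\Delta$. In the first case the corresponding node is a rational point.

In the second case we obtain a smooth geometrically connected curve $C\subset D$ of genus zero. Since $\Delta$ is a tree, each connected component of the closure of $\ov D-\ov C$ meets $\ov C$ in exactly one point. Contracting it to that point defines a $\Gamma$-equivariant map $D(\kb)\to C(\kb)$. An orbit of odd cardinality is mapped onto an orbit of odd cardinality, so $C$ has a divisor of odd degree. Adding a multiple of a canonical divisor, whose degree is $-2$, we get a divisor of degree one. By Riemann--Roch it is linearly equivalent to a rational point.
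\end{proof}

\end{document}
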